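\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mfi}{\operatorname{fill}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\cD}{\mathcal{D}}

\title{Minimum Fill-In Without Long Holes\\ Is a Vertex Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elimination orderings for sparse Cholesky factorization are chosen to keep the
fill small, but guarantees relative to the optimal fill are scarce. We give an
exact formula for the optimum on every graph with no induced cycle of length
five or more. This class contains the instances on which the problem was first
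proved NP-hard. Every ordering must fill a diagonal of each induced $4$-cycle.
We prove that the cheapest way to meet this requirement costs exactly the
minimum fill, and we convert any set of pairs that meets it into an ordering of
no larger cost in polynomial time.

The result is a $2$-approximation algorithm, to our knowledge the first with a
constant ratio on this class. It allows block sizes, and in that setting the
factor $2$ is optimal unless $\mathrm{P}=\mathrm{NP}$. The restriction on cycle
length is sharp: once induced $5$-cycles are allowed, even triangulating every
induced cycle separately can underestimate the fill by a factor of
$\Omega(n^{1/3})$.
\end{abstract}

\section{Introduction}

The cost of solving a sparse positive definite system by Gaussian elimination
depends on the order of the pivots. Eliminating a variable turns its neighbors
in the nonzero graph into a clique, and the edges created along the way are the
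\emph{fill}. Minimizing fill is NP-hard~\cite{Yan81}, so solvers rely on
heuristics such as the minimum degree rule. Fahrbach, Miller, Peng, Sawlani,
Wang, and Xu~\cite{FMPSWX18} showed that this rule can be followed
approximately in nearly-linear time. As they point out, their guarantee concerns
each greedy choice and says nothing about the total fill.

Here we study the total fill. The best published algorithm for general graphs
adds $O(\mathrm{opt}^2)$ edges~\cite{NSS00}. Polylogarithmic ratios are known
for bounded degree~\cite{AKR93,NSS00}, and exact algorithms are known for graphs
with polynomially many minimal separators~\cite{BT01}. Neither kind of result
reaches the dense instances from Yannakakis's hardness proof~\cite{Yan81}, which
consist of two cliques with edges between them.

One obstacle is that fill-in is not visibly a covering problem. An ordering must
put a chord in every induced cycle, but chords create new induced cycles. We
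show that for a large class of graphs the new cycles cost nothing.

\paragraph{Main Results.}
A \emph{hole} is an induced cycle of length at least $4$, and it is \emph{long}
if its length is at least $5$. The \emph{long-hole-free} graphs include all
cobipartite, cocomparability, chordal bipartite, and weakly chordal graphs. They
can have unbounded degree and exponentially many minimal separators.

We allow positive vertex weights $w$ and charge $w(u)w(v)$ for filling the pair
$uv$. This models a block matrix whose vertex $v$ stands for $w(v)$ variables.
Unit weights give the usual problem. Let $\mfi(G)$ be the least cost of an
elimination ordering. The \emph{conflict graph} $\Gamma(G)$ has a node of weight
$w(u)w(v)$ for each non-edge $uv$ of $G$. Two nodes are adjacent if they are the
diagonals of a hole of length $4$. Let $\tau(G)$ be the least weight of a vertex
cover of $\Gamma(G)$.

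\begin{theorem}\label{thm:main}
If $G$ is a long-hole-free graph on $n$ vertices, then $\mfi(G)=\tau(G)$.
Moreover, given any vertex cover $F$ of $\Gamma(G)$, we can compute an
elimination ordering whose fill has weight at most $w(F)$, deterministically and
in $O(n^5)$ arithmetic operations.
\end{theorem}

A long hole has positive fill and an edgeless conflict graph. Thus the
long-hole-free graphs are exactly the graphs in which $\mfi=\tau$ holds for
every induced subgraph. The theorem also determines the approximability of the
weighted problem.

\begin{theorem}\label{thm:approx}
Minimum fill-in on vertex-weighted long-hole-free graphs has a deterministic
polynomial-time $2$-approximation algorithm. For every $\epsilon>0$, it is
NP-hard to approximate within $2-\epsilon$.
\end{theorem}

The algorithm is the new part of Theorem~\ref{thm:approx}. The lower bound
combines a reduction from scheduling theory~\cite{AMMS11} with the recent
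factor-two hardness of vertex cover~\cite{OAI26}.

We do not obtain a constant or polylogarithmic ratio for arbitrary graphs. A
constant ratio there would refute the Small Set Expansion
hypothesis~\cite{WAPL14}, and as far as we know the polylogarithmic question is
open. Proposition~\ref{prop:five} shows that covering constraints on individual
holes cannot settle it.

\paragraph{Techniques.}
A cover need not contain the fill of any ordering, so we have to exchange pairs.
We pick a pivot vertex, use the cover to define a family of separators around
it, and make these separators cliques. This fills some pairs outside the cover,
and it permanently separates some pairs inside the cover. We show that every
pair lost at one pivot corresponds to a pair saved at another, so some pivot
breaks even.

Averaging over pivots is the idea of Amb\"uhl and Mastrolilli~\cite{AM09}, who
used it to turn cyclic solutions of a scheduling relaxation into linear orders.
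Their theorem implies the cobipartite case of Theorem~\ref{thm:main}. In our
setting there is no linear order to work with, because elimination trees branch.
Our main new ingredient is a structural result on the separators defined by an
\emph{inclusion-minimal} cover. It rules out the losses that averaging cannot
pay for.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and discusses earlier work, and
Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:separators}
proves the structural result. Section~\ref{sec:pivot} analyzes the pivot step
and proves Theorem~\ref{thm:main}. Section~\ref{sec:algorithms} derives
approximate and exact algorithms, and Section~\ref{sec:hardness} gives the lower
bounds.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $N(v)$ for the neighborhood of a vertex.
For a vertex set $D$, we write $N(D)$ for the vertices outside $D$ that have a
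neighbor in $D$, and $N[D]=D\cup N(D)$. Neighborhoods always refer to $G$. The
weight of a set $A$ of pairs is $w(A)=\sum_{uv\in A}w(u)w(v)$.

\subsection{Elimination Orderings and Chordal Completions}

A graph is \emph{chordal} if it has no hole. A \emph{chordal completion} of $G$
is a chordal supergraph on the same vertices, and its \emph{cost} is the weight
of the added edges. We use two classical facts.
\begin{enumerate}
\item The edges of $G$ and the fill of any ordering form a chordal completion.
Conversely, from a chordal completion we can compute in $O(n^2)$ time an
ordering whose fill is contained in the added edges~\cite{Ros72,RTL76}.
\item Gluing two chordal graphs along a common clique gives a chordal
graph~\cite{Dir61}.
\end{enumerate}
By the first fact, $\mfi(G)$ is the least cost of a chordal completion.

\subsection{Conflicts and Covers}

\begin{definition}
Two non-edges \emph{conflict} if they are the diagonals of a hole of length $4$.
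A \emph{cover} is a set $F$ of non-edges that contains at least one of every two
conflicting non-edges. It is \emph{minimal} if no proper subset is a cover.
\end{definition}

The edges added by a chordal completion form a cover. Hence
$\tau(G)\le\mfi(G)$ for every graph.

Given a minimal cover $F$, we write $I$ for the set of non-edges outside $F$.
Two properties follow from the definition.
\begin{itemize}
\item[(C1)] No two pairs in $I$ conflict.
\item[(C2)] Every pair in $F$ conflicts with some pair in $I$.
\end{itemize}
For a vertex $p$, let $F(p)=\{v:pv\in F\}$ and $I(p)=\{v:pv\in I\}$. The sets
$\{p\}$, $N(p)$, $F(p)$, and $I(p)$ partition the vertices.

\subsection{Related Works}

\paragraph{Approximating Fill.}
Agrawal, Klein, and Ravi~\cite{AKR93} approximate the total number of edges of a
chordal completion within $O(\sqrt d\log^4 n)$, where $d$ is the maximum degree.
Natanzon, Shamir, and Sharan~\cite{NSS00} count only the added edges. They
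obtain the ratio $8\cdot\mathrm{opt}$ in general, and a polylogarithmic ratio
for bounded degree. Cao and Sandeep~\cite{CS17} exclude a polynomial-time
approximation scheme unless $\mathrm{P}=\mathrm{NP}$.

\paragraph{Minimal Separators.}
Inclusion-minimal chordal completions correspond to maximal families of
noncrossing minimal separators~\cite{PS97}. Bouchitt\'e and Todinca~\cite{BT01}
optimize over these families in time polynomial in the number of minimal
separators, which solves the problem on weakly chordal graphs. Chudnovsky,
Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT20} show that large prisms are
the only reason a long-hole-free graph can have superpolynomially many minimal
separators. Arguments like Lemma~\ref{lem:detour} and the nesting claim in
Lemma~\ref{lem:outer} are standard in that line of work. Our pivot step is a
variant of a step of LB-Triang~\cite{BBHSV06}, in which the cover enlarges the
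neighborhood of the pivot.

\paragraph{Scheduling and Vertex Cover.}
The closest earlier result concerns minimizing weighted completion time on one
machine with precedence constraints. Correa and Schulz~\cite{CoS05} conjectured
that a vertex cover relaxation of this problem is exact, and Amb\"uhl and
Mastrolilli~\cite{AM09} proved it. Suppose that some jobs have only processing
time, the others have only weight, and all constraints lead from the first kind
to the second. After its fixed cost is subtracted, this problem is weighted
fill-in on a cobipartite graph. Theorem~\ref{thm:main} extends that case to the
largest hereditary class on which the formula can hold.

\section{Overview}\label{sec:overview}

\subsection{Exchanging Pairs}

Consider the prism with triangles $a_1a_2a_3$ and $b_1b_2b_3$ and matching edges
$a_ib_i$. The non-edge $a_ib_j$ conflicts only with $a_jb_i$, so
$F=\{a_2b_1,a_3b_2,a_1b_3\}$ is a minimum cover. Adding $F$ produces the
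octahedron, which is not chordal.

Now pivot at $a_1$. Its only partner in $I$ is $b_2$, so we cut off $b_2$ by
making $N(b_2)=\{a_2,b_1,b_3\}$ a clique. This fills $a_2b_3$, which is not in
$F$. In return, the pair $a_3b_2\in F$ is now separated by a clique and will
never be filled. The total cost is unchanged.

\subsection{Paying for a Pivot}

In general, a pivot $p$ cuts off every component $D$ of $G[I(p)]$ by making
$N(D)$ a clique. The vertices of $N(D)$ lie in $N(p)$ or in $F(p)$, so there are
three ways to fill a pair of $I$.
\begin{itemize}
\item Both ends lie in $N(p)$. This contradicts (C1), by
Lemma~\ref{lem:inner}.
\item Both ends lie in $F(p)$. There could be quadratically many such pairs, and
our averaging argument has nothing to charge them to. Lemma~\ref{lem:outer} uses
minimality to show that there are none.
\item One end $z$ lies in $N(p)$ and the other end $x$ lies in $F(p)$. This does
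happen, but then pivoting at $z$ would save the pair $px$.
\end{itemize}
The loss and the saving in the last case involve the same three vertices, so
they cancel in a weighted average over all pivots. The absence of long holes
also ensures that a pivot creates no new hole in any piece. We can therefore
recurse with what remains of the cover.

\subsection{Significance for Elimination Orderings}

Theorem~\ref{thm:main} replaces a search over orderings by a covering problem
that can be read directly from the matrix. Any exact, approximate, or heuristic
vertex cover algorithm then yields an ordering of at least the same quality. The
algorithm does not enumerate minimal separators. It is much slower than minimum
degree, however, and typical mesh graphs contain long holes, so we do not
propose it as a replacement in general-purpose solvers.

\section{Separators Defined by a Minimal Cover}\label{sec:separators}

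Throughout this section, $G$ is long-hole-free and $F$ is a minimal cover. Let
$\cD(p)$ be the family of vertex sets of the components of $G[I(p)]$. For
$D\in\cD(p)$ we have $N(D)\subseteq N(p)\cup F(p)$. Our goal is the following
description of these sets.

\begin{theorem}\label{thm:structure}
Let $p$ be a vertex, let $D\in\cD(p)$, and let $S=N(D)$.
\begin{enumerate}
\item Any two nonadjacent vertices of $S$ are joined by an induced path with no
interior vertex in $N[D]$. They also have a common neighbor in $D$.
\item Every pair of $I$ contained in $S$ has one end in $N(p)$ and one end in
$F(p)$.
\end{enumerate}
\end{theorem}

Fix $p$, $D$, and $S$ as in the theorem, and put $R=N(p)\setminus S$. Neither
$p$ nor any vertex of $R$ belongs to $N[D]$. The absence of long holes enters
this section only through the next lemma.

\begin{lemma}\label{lem:detour}
Let $s,t\in S$ be nonadjacent, and let $P$ be an induced $s$--$t$ path with no
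interior vertex in $N[D]$. Then $P$ has exactly two edges, and $s$ and $t$ have
a common neighbor in $D$.
\end{lemma}

\begin{proof}
Let $Q$ be a shortest $s$--$t$ path whose interior lies in $D$. It exists
because $D$ is connected, and it is induced. Both paths have at least two edges,
and no edge joins their interiors. Their union is therefore a hole. This hole
has length $4$, so each path has two edges.
\end{proof}

\begin{lemma}\label{lem:inner}
No pair of $I$ is contained in $S\cap N(p)$.
\end{lemma}

\begin{proof}
Suppose $s,t\in S\cap N(p)$ and $st\in I$. Apply Lemma~\ref{lem:detour} to the
path $s,p,t$ to obtain a common neighbor $v\in D$. Then $p,s,v,t$ is a hole with
diagonals $st$ and $pv$. Both lie in $I$, contradicting (C1).
\end{proof}

Minimality now gives a witness for each of the other vertices of $S$.

\begin{lemma}\label{lem:witness}
Every $x\in S\cap F(p)$ has neighbors $a\in R$ and $a'\in N(p)$ such that
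$aa'\in I$.
\end{lemma}

\begin{proof}
By (C2), the pair $px$ conflicts with some $aa'\in I$. Both $a$ and $a'$ are
common neighbors of $p$ and $x$. By Lemma~\ref{lem:inner}, at least one of them
is outside $S$, and we call that one $a$.
\end{proof}

\begin{lemma}\label{lem:outer}
No pair of $I$ is contained in $S\cap F(p)$.
\end{lemma}

\begin{proof}
Suppose $x,y\in S\cap F(p)$ and $xy\in I$. We first claim that one of
$N(x)\cap R$ and $N(y)\cap R$ contains the other. If not, choose $b\in R$
adjacent to $x$ but not to $y$, and $c\in R$ adjacent to $y$ but not to $x$. If
$b$ and $c$ are adjacent, then $x,b,c,y$ is an induced path. Otherwise
$x,b,p,c,y$ is an induced path. Both cases contradict Lemma~\ref{lem:detour}.

By symmetry, assume $N(x)\cap R\subseteq N(y)$. Let $a$ and $a'$ be the
neighbors of $x$ given by Lemma~\ref{lem:witness}. Since $a\in R$, the vertex
$y$ is adjacent to $a$. We show that $y$ is also adjacent to $a'$. If $a'\in R$,
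this follows from the same inclusion. If $a'\in S$ and $y$ is not adjacent to
$a'$, then $y,a,p,a'$ is an induced path with three edges between nonadjacent
vertices of $S$. Its interior avoids $N[D]$, again contradicting
Lemma~\ref{lem:detour}.

Thus $x,a,y,a'$ is a hole with diagonals $xy$ and $aa'$. Both lie in $I$,
contradicting (C1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The set $C=\{p\}\cup R$ is connected and disjoint from $N[D]$. Every vertex of
$S\cap N(p)$ is adjacent to $p$, and every vertex of $S\cap F(p)$ has a neighbor
in $R$ by Lemma~\ref{lem:witness}. Any two nonadjacent vertices of $S$ are
therefore joined by a path with interior in $C$, and a shortest such path is
induced. Lemma~\ref{lem:detour} then gives the common neighbor, which proves the
first part. The second part follows from Lemmas~\ref{lem:inner}
and~\ref{lem:outer}.
\end{proof}

\section{Converting Covers into Orderings}\label{sec:pivot}

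We keep the assumptions of Section~\ref{sec:separators}.

\begin{definition}
For a vertex $p$, let $G^p$ be obtained from $G$ by making $N(D)$ a clique for
every $D\in\cD(p)$. The \emph{pieces} of $p$ are the \emph{core} $G^p-I(p)$ and
the graphs $G^p[N[D]]$ for $D\in\cD(p)$.

A non-edge of $G$ is \emph{added} by $p$ if it is an edge of $G^p$. It is
\emph{split} by $p$ if, for some $D\in\cD(p)$, it has one end in $D$ and one end
outside $N[D]$. We define
\[
\loss(p)=w(\{e\in I: p\text{ adds }e\}),\qquad
\gain(p)=w(\{e\in F: p\text{ splits }e\}).
\]
\end{definition}

The algorithm appears in Figure~\ref{fig:alg}. We show first that its recursive
calls are legal, and then that a suitable pivot exists.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{CoverToCompletion}$(G,F)$

\underline{Input}: a vertex-weighted long-hole-free graph $G$ and a cover $F$.

\underline{Output}: a chordal completion of $G$ of cost at most $w(F)$.
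\begin{enumerate}
\item If $G$ is complete, return $G$.
\item Remove pairs from $F$ until it is a minimal cover.
\item Choose a vertex $p$ with $I(p)\ne\emptyset$ and $\loss(p)\le\gain(p)$.
\item For each piece $J$ of $p$, let $F_J$ be the set of pairs of $F$ that are
non-edges of $J$, and compute $H_J\gets\textsc{CoverToCompletion}(J,F_J)$.
\item Return the union of the graphs $H_J$.
\end{enumerate}
\end{minipage}}
\caption{Converting a cover into a chordal completion.}\label{fig:alg}
\end{figure}

\subsection{Pivoting Creates No New Holes}

\begin{lemma}\label{lem:holes}
Every hole of a piece $J$ is a hole of $G$. Consequently, $J$ is long-hole-free
and $F_J$ is a cover of $J$.
\end{lemma}

\begin{proof}
A hole of $J$ that uses no added edge is a hole of $G$. Suppose that a hole $Z$
of $J$ uses an added edge. We find a long hole in $G$, using the fact that a
hole contains at most two vertices of any clique.

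First let $J=G^p[N[D]]$. Added edges have no end in $I(p)$, so the added edge
$st$ on $Z$ has both ends in $N(D)$. As $N(D)$ is a clique of $J$, all other
vertices of $Z$ lie in $D$. Deleting $st$ from $Z$ leaves an induced path of $G$
with at least three edges and with interior in $D$. By
Theorem~\ref{thm:structure}, there is also an induced $s$--$t$ path whose
interior avoids $N[D]$. The two paths form a long hole of $G$.

Now let $J$ be the core. For each added edge $e$ of $Z$, choose $D_e\in\cD(p)$
such that $N(D_e)$ contains both ends of $e$. The clique $N(D_e)$ contains no
other vertex of $Z$, so distinct edges receive distinct components. Replace each
such $e$ by a shortest path of $G$ between its ends with interior in $D_e$. The
interior of this path has no neighbor on $Z$ except the ends of $e$, and no
neighbor in another component. The resulting cycle is therefore induced in $G$.
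It is longer than $Z$, so it is a long hole.

This proves the first claim. Two non-edges that conflict in $J$ thus conflict in
$G$, and one of them belongs to $F_J$.
\end{proof}

\subsection{Finding a Pivot That Breaks Even}

\begin{lemma}\label{lem:exchange}
Suppose that $p$ adds a pair of $I$. Then this pair can be written as $zx$ with
$z\in N(p)$ and $x\in F(p)$, and the pivot $z$ splits the pair $px\in F$.
\end{lemma}

\begin{proof}
The pair is contained in $N(D)$ for some $D\in\cD(p)$. By
Theorem~\ref{thm:structure}, it has the stated form, and $z$ and $x$ have a
common neighbor $v\in D$. In particular, $pv\in I$.

Since $zx\in I$, the vertex $x$ lies in some $D'\in\cD(z)$. The vertices $p$ and
$v$ are neighbors of $z$, so neither lies in $D'$. As $v$ is adjacent to $x$, we
have $v\in N(D')\cap N(z)$. Lemma~\ref{lem:inner}, applied to $z$ and $D'$, says
that $N(D')\cap N(z)$ contains no pair of $I$. Hence $p\notin N(D')$. We
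conclude that $x\in D'$ and $p\notin N[D']$, so $z$ splits $px$.
\end{proof}

\begin{lemma}\label{lem:average}
If $G$ is not complete, then some vertex $p$ satisfies $I(p)\ne\emptyset$ and
$\loss(p)\le\gain(p)$.
\end{lemma}

\begin{proof}
Let $T$ be the set of triples $(p,z,x)$ such that $z\in N(p)$, $x\in F(p)$,
$zx\in I$, and $p$ adds $zx$. By the first assertion of
Lemma~\ref{lem:exchange},
\[
\sum_p w(p)\loss(p)=\sum_{(p,z,x)\in T}w(p)w(z)w(x).
\]
By its second assertion, each triple gives a pivot $z$ together with a pair
$px\in F$ that $z$ splits. These data determine the triple, because $p$ is
adjacent to $z$ and $x$ is not. Therefore
\[
\sum_p w(p)\loss(p)\le\sum_z w(z)\gain(z).
\]
A vertex with $I(p)=\emptyset$ has zero loss and zero gain, so we may restrict
both sums to the other vertices. There is at least one such vertex, since $G$
has a non-edge and (C2) then gives $I\ne\emptyset$. The weights are positive, so
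one of these vertices has $\loss(p)\le\gain(p)$.
\end{proof}

\subsection{Analysis of the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove by induction on $n$ that \textsc{CoverToCompletion} meets its
specification. Complete graphs are immediate. Step~2 does not increase $w(F)$,
and Lemma~\ref{lem:average} supplies the pivot in step~3. The core omits the
nonempty set $I(p)$, and every other piece omits $p$. All pieces thus have fewer
than $n$ vertices, and by Lemma~\ref{lem:holes} the induction hypothesis applies
to them.

Every edge of $G$ lies in a piece. The piece on $N[D]$ meets the union of the
other pieces exactly in $N(D)$, which is a clique both in that piece and in the
core. The output is obtained by gluing chordal graphs along cliques, so it is a
chordal completion of $G$.

To bound its cost, observe that each non-edge of $G$ has exactly one of three
types: it is added by $p$, it is split by $p$, or it is a non-edge of exactly
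one piece. Let $A$ be the set of added pairs. Then
\[
w(A)=w(A\cap F)+\loss(p),\qquad
\sum_J w(F_J)=w(F)-w(A\cap F)-\gain(p).
\]
By induction, the cost is at most
\[
w(A)+\sum_J w(F_J)=w(F)+\loss(p)-\gain(p)\le w(F).
\]
Taking a minimum cover gives $\mfi(G)\le\tau(G)$, and the reverse inequality
holds for every graph.

For the running time, consider a call on a graph with $q\ge1$ non-edges. Step~2
is one pass over $F$ and takes $O(q^2)=O(n^2q)$ time. For each candidate pivot,
we compute the components and their neighborhoods in $O(n^2)$ time and classify
the non-edges in $O(nq)$ time. Building and reassembling the pieces takes
$O(n^3)$ time. The call therefore costs $O(n^3+n^2q)$, including its base cases.

The recursion has depth at most $n$, and calls at the same depth have disjoint
sets of non-edges. Hence the values of $q$ sum to $O(n^3)$. Each call with
$q\ge1$ splits a non-edge that appears in no later call, so there are $O(n^2)$
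such calls. The total is $O(n^5)$. Finally, we extract an ordering from the
completion as in Section~\ref{sec:prelim}.
\end{proof}

\section{Approximate and Exact Algorithms}\label{sec:algorithms}

The conflict graph has $O(n^2)$ nodes and can be built in $O(n^4)$ time. A cover
of weight at most $2\tau(G)$ can be found in time linear in its
size~\cite{BE81}. Applying Theorem~\ref{thm:main} proves the algorithmic half of
Theorem~\ref{thm:approx}. For unit weights, the guarantee has a direct
combinatorial certificate.

\begin{corollary}
Let $G$ be long-hole-free with unit weights. If a maximal family of holes with
pairwise disjoint sets of diagonals has $\nu$ members, then
$\nu\le\mfi(G)\le2\nu$. Moreover, $\mfi(G)$ is the least number of edges whose
addition leaves no hole of length $4$.
\end{corollary}

\begin{proof}
Such a family is a maximal matching of $\Gamma(G)$, so
$\nu\le\tau(G)\le2\nu$. For the second claim, any set of edges whose addition
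leaves no hole of length $4$ is a cover, and a chordal completion leaves no such
hole. Now apply Theorem~\ref{thm:main}.
\end{proof}

Tractable cases of vertex cover give exact algorithms.

\begin{corollary}\label{cor:exact}
Weighted minimum fill-in is solvable in polynomial time on long-hole-free graphs
whose conflict graph is perfect. This includes every long-hole-free graph that
is the intersection of two chordal graphs on the same vertices.
\end{corollary}

\begin{proof}
Weighted vertex cover is solvable in polynomial time on perfect
graphs~\cite{GLS88}. If $G=H_1\cap H_2$ with $H_1$ and $H_2$ chordal, then every
non-edge of $G$ is a non-edge of some $H_i$. The non-edges of $H_i$ form an
independent set of $\Gamma(G)$. Hence $\Gamma(G)$ is bipartite, and a minimum
cover can be found by a minimum cut without knowing $H_1$ or $H_2$.
\end{proof}

Corollary~\ref{cor:exact} covers graphs with exponentially many minimal
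separators. For example, two $k$-cliques joined by a perfect matching have
$2^k-2$ minimal separators~\cite{CPPT20}, while their conflict graph is a
matching.

\section{Hardness and the Limits of Covering}\label{sec:hardness}

We first show that the factor $2$ is optimal. We use the following theorem from
a recent preprint. Khot and Regev~\cite{KR08} proved the same statement earlier
under the Unique Games Conjecture.

\begin{theorem}[\cite{OAI26}]\label{thm:vc}
For every $\epsilon>0$, minimum vertex cover in unweighted graphs is NP-hard to
approximate within $2-\epsilon$.
\end{theorem}

The reduction below adapts the one of Amb\"uhl, Mastrolilli, Mutsanas, and
Svensson~\cite{AMMS11} for the variable cost of a schedule. Its weights are
written in binary, so it does not give a lower bound for unit weights.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:approx}]
Let $Q$ be a graph on $\{1,\dots,k\}$ with vertex cover number $c\ge1$, and put
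$r=k^3$. Form $G$ from two cliques $\{a_1,\dots,a_k\}$ and $\{b_1,\dots,b_k\}$
with weights $w(a_i)=r^i$ and $w(b_i)=r^{k-i}$. Include all edges between the
cliques except the following.
\begin{itemize}
\item The \emph{heavy} pairs $a_ib_i$, each of weight $r^k$.
\item The \emph{light} pairs $a_ib_j$ with $i<j$ and $ij\notin E(Q)$, each of
weight at most $r^{k-1}$.
\end{itemize}
Any five vertices of $G$ contain a triangle, so $G$ is long-hole-free. Two heavy
pairs $a_ib_i$ and $a_jb_j$ conflict exactly when $ij\in E(Q)$. The light pairs
have total weight at most $k^2r^{k-1}=r^k/k$.

All light pairs, together with the heavy pairs of a minimum vertex cover of $Q$,
form a cover. Theorem~\ref{thm:main} gives $\mfi(G)\le(c+1/k)r^k$. Conversely,
the heavy pairs filled by any ordering form a vertex cover of $Q$. A
$\rho$-approximate ordering thus yields a vertex cover of size at most
$\rho(1+1/k)c$. Instances with bounded $k$ can be solved exactly, so the claim
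follows from Theorem~\ref{thm:vc}.
\end{proof}

One might try to handle long holes by asking for more than one chord. The
strongest covering requirement on a single hole is that $F$ contain a set of
chords that triangulates it. This already fails for holes of length $5$.

\begin{proposition}\label{prop:five}
There are arbitrarily large unweighted graphs $G$, with no hole longer than $5$,
that have a set $F$ of non-edges with the following properties. Every hole of
$G$ is triangulated by some subset of $F$, and
$\mfi(G)=\Omega(n^{1/3})\cdot|F|$.
\end{proposition}

\begin{proof}
Start with the cycle $a,u,v,b,y$ and add a vertex $z$ adjacent to $a,u,v,b$. The
only holes are this $5$-cycle and the $4$-cycle $z,a,y,b$. For an integer
$s\ge1$, replace the vertices by cliques of sizes
\[
|Y|=1,\qquad |A|=|B|=s,\qquad |U|=|V|=s^2,\qquad |Z|=s^3,
\]
and replace each edge by all edges between the corresponding cliques. Call the
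result $G$. It has $n\le6s^3$ vertices. Two vertices of the same clique have the
same closed neighborhood and cannot lie on a common hole. Every hole of $G$ is
therefore a copy of one of the two original holes.

Let $F$ consist of all pairs in $A\times B$, $Y\times U$, and $Y\times V$, so
that $|F|=3s^2$. The chord $ab$ triangulates each $4$-cycle, and the chords $yu$
and $yv$ triangulate each $5$-cycle.

Now fix a chordal completion and choose one vertex uniformly at random from each
clique. If $zy$ is not filled, then the hole $z,a,y,b$ forces $ab$. In that case
the cycle $a,u,v,b$ forces $av$ or $bu$. Thus one of $zy$, $av$, and $bu$ is
always filled. These three pairs are uniformly distributed over three disjoint
sets of $s^3$ pairs each. A union bound shows that at least $s^3$ pairs are
filled, so $\mfi(G)\ge(s/3)|F|$.
\end{proof}

\end{document}
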